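\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{dirac}{Dirac Version of Theorem 1}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\act}{\mathfrak{a}}

\begin{document}
\title{The periods of a proper symplectic realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Poisson manifold with a proper symplectic realization is integrable and unimodular. We show that the converse fails in every dimension at least five, even for compact regular Poisson manifolds with compact leaves and Hausdorff Weinstein groupoid. The examples are detected by a new obstruction, which involves the fundamental group of the leaves. For a class of leaves, it yields a Duistermaat--Heckman theorem for arbitrary proper realizations, and a complete existence criterion in corank one. The obstruction also holds in Dirac geometry.
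\end{abstract}
\maketitle
\tableofcontents

\subsection{Introduction}

A symplectic realization of a Poisson manifold is a surjective Poisson submersion onto it from a symplectic manifold. Realizations always exist, and by a theorem of Crainic and Fernandes \cite{CF} complete ones exist exactly for the integrable Poisson manifolds. The existence of \emph{proper} realizations is much less understood; see \cite[Chapter 12]{CFM}. Besides integrability it requires unimodularity, by \cite[Proposition 7.8]{PMCT1} or \cite[Proposition 1]{FM}. It also forces compact Poisson transversals to be homologically non-trivial \cite[Corollary 1]{FM}, but this already follows from unimodularity \cite[Theorem 1]{FM}. We know of no other obstruction for compact Poisson manifolds with Hausdorff Weinstein groupoid, and this raises the question of whether the two conditions are sufficient.

This note answers the question in the negative. Integrability of a regular Poisson manifold is a condition on the transverse variation of the area of \emph{spheres} in the leaves. We single out a larger class of surfaces, called \textbf{inert}, and prove that a proper realization constrains the variation of their areas too (Theorem \ref{thm : obstruction}). For a family of symplectic forms on a closed manifold, the periods over inert surfaces must then fill an open subset of a rational affine subspace (Theorem \ref{thm : DH}). This leads to our main result: in every dimension $n\geq 5$ there is a compact, regular, unimodular Poisson manifold, with compact leaves and Hausdorff Weinstein groupoid, which has no proper realization, not even around a single leaf (Theorem \ref{thm : main}). When all of the second homology of the leaf is inert, the obstruction is complete for families over a one-dimensional base or a torus (Corollary \ref{cor : criterion}). Section \ref{sec : Dirac} treats Dirac structures.

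The closest earlier work is that of Crainic, Fernandes and Mart\'inez Torres \cite{PMCT2}. They consider the variation of the area of arbitrary surfaces, under the name of extended monodromy, and extend the linear variation theorem of Duistermaat and Heckman \cite{DH} to Poisson manifolds integrated by proper groupoids. Properness of a realization does not suffice for such conclusions on arbitrary surfaces (Example \ref{ex : tori}). Our method gives no information in dimensions three and four, on zero Poisson structures, or on duals of Lie algebras. In particular, it does not decide whether the zero Poisson structure on a sphere has a proper realization.

The group theory we need is in Appendix A. It rests on a theorem of Mann and Su \cite{MS}, whose use to exclude actions on closed manifolds is well known; see \cite{FS} for a discussion of groups without such actions. Appendix B proves a holonomy formula.

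\subsection{The variation of symplectic area}\label{sec : variation}

The cotangent bundle of a Poisson manifold $(M,\pi)$ is a Lie algebroid, with anchor $\pi^{\sharp}(\alpha)=\pi(\alpha,\cdot)$ and bracket
\[[\alpha,\beta]=\mathscr{L}_{\pi^{\sharp}\alpha}\beta-\mathscr{L}_{\pi^{\sharp}\beta}\alpha-\dd\big(\pi(\alpha,\beta)\big).\]
The symplectic form of a leaf is given by $\omega(\pi^{\sharp}\alpha,\pi^{\sharp}\beta)=-\pi(\alpha,\beta)$.

Let $\pi$ be regular, and let $L$ be the leaf through $m\in M$. We recall a construction from \cite{CF,PMCT2}. The kernel of $\pi^{\sharp}:T^*M|_L\to TL$ is the conormal bundle $\nu^*$, and the bracket vanishes on it. Choose a right inverse $\tau:TL\to T^*M|_L$ of the anchor, and set
\[\nabla_v\xi=[\tau v,\xi],\ \ \ \ \sigma(v,w)=[\tau v,\tau w]-\tau[v,w].\]
Then $\nabla$ is a flat connection on $\nu^*$, independent of $\tau$, and $\sigma\in\Omega^2(L,\nu^*)$ is closed, with class independent of $\tau$. Let $(\widehat{L},\widehat{m})\to (L,m)$ be the covering associated with the kernel of the holonomy of $\nabla$. On $\widehat{L}$, the form $\sigma$ takes values in the fixed vector space $\nu^*_m$. Its periods define the \textbf{variation map}
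\[\var_m:H_2(\widehat{L},\Z)\longrightarrow \nu_m^*.\]

The image $\mathcal{N}_m$ of the spherical classes is the \textbf{monodromy group}. By \cite{CF}, the Weinstein groupoid of $(M,\pi)$ is smooth if and only if these groups are locally uniformly discrete. This groupoid is an extension of the monodromy groupoid of the symplectic foliation by the bundle of groups $\nu^*_m/\mathcal{N}_m$.

Our examples will be of the following kind. Let $L$ and $B$ be connected manifolds, and let $\{\omega_x\}_{x\in B}$ be a smooth family of symplectic forms on $L$. We write $M_{\omega}$ for $L\times B$, endowed with the Poisson structure whose leaves are $(L\times\{x\},\omega_x)$. For $z\in H_2(L,\R)$, consider the \textbf{area function}
\[A_z:B\longrightarrow \R,\ \ \ \ A_z(x)=\langle[\omega_x],z\rangle.\]

\begin{lemma}\label{lem : families}
For the Poisson manifold $M_{\omega}$, the following hold:
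\begin{itemize}
\item[(a)] At $m=(p,x)$, we have $\nu^*_m=T^*_xB$, $\widehat{L}=L$, and $\var_m(z)=\dd_xA_z$.
\item[(b)] $M_{\omega}$ is unimodular.
\item[(c)] If $A_z$ is constant for all spherical $z$, then the monodromy groups are trivial, and the Weinstein groupoid is smooth and Hausdorff.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For a vector field $v$ on $L$, take $\tau v=\iota_v\omega_x$, extended by zero on $TB$. For $f\in C^{\infty}(B)$ we have $[\tau v,\dd f]=0$, so $\nabla$ is the trivial connection. If $u$ is a vector field on $B$, then it commutes with $v$ and $w$, and is annihilated by $\tau v$ and $\tau w$. Hence
\[\sigma(v,w)(u)=-u\big(\pi(\tau v,\tau w)\big)=u\big(\omega_x(v,w)\big),\]
and integration over $z$ gives the formula.

(b) Hamiltonian flows preserve each leaf and its symplectic form. So they preserve the product of the leafwise Liouville density with any positive density on $B$.

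(c) By (a), the monodromy groups vanish, so the Weinstein groupoid is smooth. It is an extension of $\Pi_1(L)\times B$ by the conormal bundle, where $\Pi_1(L)$ is the fundamental groupoid of $L$. Thus it is an affine bundle over a Hausdorff manifold.
\end{proof}

\subsection{Inert surfaces}\label{sec : inert}

For a group $\Gamma$, let $\Gamma_{\mathrm{in}}$ be the subgroup generated by all simple subgroups of $\Gamma$ which contain a copy of every finite alternating group. It is a normal subgroup.

\begin{definition}
Let $X$ be a connected manifold. A loop in $X$ is \textbf{inert} if its class lies in $\pi_1(X)_{\mathrm{in}}$. A map $u:\Sigma\to X$ from a closed, connected, oriented surface of genus $g\geq 0$ is \textbf{inert} if, for some standard system of generators $a_1,b_1,\ldots,a_g,b_g$ of $\pi_1(\Sigma)$, the loops $u(a_1),\ldots,u(a_g)$ are inert. We denote by
\[I(X)\subset H_2(X,\Z)\]
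the subgroup generated by the classes of inert maps.
\end{definition}

Spheres are inert. To obtain more interesting surfaces we use Thompson's group $V$, which is finitely presented and simple, contains every finite group, and has elements of infinite order \cite{CFP}. Fix $a\in V$ of infinite order, and define the finitely presented group
\begin{equation}\label{eq : Gamma}
\Gamma=\big\langle\, V,\ t_1,\ t_2\ \big|\ t_1a=at_1,\ t_2a=at_2\,\big\rangle.
\end{equation}

\begin{lemma}\label{lem : Gamma}
Let $L$ be a connected manifold with fundamental group $\Gamma$. Then $I(L)=H_2(L,\Z)$. Moreover, there are classes $z_1,z_2\in I(L)$, and closed forms $\beta_1,\beta_2\in\Omega^2(L)$ with zero spherical periods, such that $\langle[\beta_i],z_j\rangle=\delta_{ij}$.
\end{lemma}
\begin{proof}
Let $Y=\mathbb{S}^1\times(\mathbb{S}^1\vee\mathbb{S}^1)$, which is the union of two tori $T_1$ and $T_2$. Glue $Y$ to $K(V,1)$ by identifying the first circle with a loop representing $a$. This circle is $\pi_1$-injective on both sides, so the result is a $K(\Gamma,1)$, and $V$ embeds in $\Gamma$. In particular, $V\subset\Gamma_{\mathrm{in}}$. Since the circle also injects into $H_1(Y,\Z)$, the Mayer--Vietoris sequence gives
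\[H_2(\Gamma,\Z)=H_2(V,\Z)\oplus\Z[T_1]\oplus\Z[T_2].\]

Let $f:L\to K(\Gamma,1)$ be the classifying map. Every homomorphism from the fundamental group of a surface to $\Gamma$ is induced by a map of the surface to $L$. So the commuting pair $(a,t_i)$ gives an inert torus in $L$, whose class $z_i$ satisfies $f_*z_i=[T_i]$. In the same way, every class in $H_2(V,\Z)$ is the image of the class of an inert surface in $L$. By Hopf's theorem, the kernel of $f_*$ consists of spherical classes. Hence $I(L)=H_2(L,\Z)$.

Finally, choose classes in $H^2(\Gamma,\R)$ dual to $[T_1]$ and $[T_2]$, and let $\beta_1$ and $\beta_2$ represent their pullbacks by $f$.
\end{proof}

\subsection{The obstruction}\label{sec : obstruction}

Let $\mu:(S,\Omega)\to(M,\pi)$ be a proper symplectic realization. It induces an action of the Lie algebroid $T^*M$ on $S$ \cite{CF}: the vector field $\act(\alpha)$ is defined by $\iota_{\act(\alpha)}\Omega=\mu^*\alpha$, and
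\[\mu_*\act(\alpha)=\pi^{\sharp}\alpha,\ \ \ \ [\act(\alpha),\act(\beta)]=\act([\alpha,\beta]).\]
If $\pi$ is regular, then the vector fields $\act(\xi)$, for $\xi\in\nu^*_m$, are tangent to the closed manifold $\mu^{-1}(m)$ and commute. Their time-one flows give a homomorphism
\[\phi:\nu^*_m\longrightarrow \mathrm{Diff}\big(\mu^{-1}(m)\big),\ \ \ \ \xi\mapsto\phi_{\xi}.\]
Since $\mu$ is a submersion, $\act(\xi)$ has no zeroes for $\xi\neq 0$. So the closed subgroup $\ker\phi$ contains no line, and is therefore discrete.

\begin{theorem}\label{thm : obstruction}
Let $\mu:(S,\Omega)\to(M,\pi)$ be a proper symplectic realization of a regular Poisson manifold, and let $L$ be the leaf through $m$. Then
\[\var_m\big(I(\widehat{L})\big)\subset\ker\phi.\]
In particular, $\var_m(I(\widehat{L}))$ is a discrete subgroup of $\nu^*_m$.
\end{theorem}
\begin{proof}
Consider the proper submersion $N=\widehat{L}\times_MS\to\widehat{L}$, whose fibre over $\widehat{m}$ is $F=\mu^{-1}(m)$. Each $\xi\in\nu_m^*$ extends to a parallel section of $\nu^*$ over $\widehat{L}$, and so gives a vertical vector field $Y_{\xi}=\act(\xi)$ on $N$. The formula $\widetilde{v}=\act(\tau v)$ defines an Ehresmann connection on $N$. Since $\act$ preserves brackets,
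\begin{equation}\label{eq : brackets}
[Y_{\xi},Y_{\eta}]=0,\ \ \ \ [\widetilde{v},Y_{\xi}]=0,\ \ \ \ [\widetilde{v},\widetilde{w}]=\widetilde{[v,w]}+Y_{\sigma(v,w)}.
\end{equation}

For a piecewise smooth loop $\gamma$ based at $\widehat{m}$, let $h_{\gamma}\in\mathrm{Diff}(F)$ be the parallel transport. Let $H\subset\mathrm{Diff}(F)$ be the group generated by all the $h_{\gamma}$ and by $Z=\phi(\nu^*_m)$. By (\ref{eq : brackets}), $Z$ is central in $H$. It is also divisible, being a quotient of a vector space.

By Lemma \ref{lem : holonomy} in Appendix B, the transport along a contractible loop lies in $Z$. Hence we obtain a homomorphism
\[\rho:\pi_1(\widehat{L},\widehat{m})\longrightarrow H/Z.\]
By Lemma \ref{lem : alternating} in Appendix A, some finite alternating group does not embed in $H/Z$. So $\rho$ is not injective on any simple subgroup containing all finite alternating groups, and is thus trivial on each of them. We conclude that
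\begin{equation}\label{eq : central}
h_{\gamma}\in Z\ \ \textrm{for every inert loop}\ \gamma.
\end{equation}

Now let $u:\Sigma\to\widehat{L}$ be inert. After a homotopy, $u$ comes from a smooth map of a convex polygon, which sends the vertices to $\widehat{m}$, and whose boundary loop $\gamma$ is the product of the commutators of $u(a_i)$ and $u(b_i)$. If $g=0$, we take $\gamma$ to be constant. By (\ref{eq : central}), the transport along each $u(a_i)$ is central in $H$, so $h_{\gamma}$ is the identity. On the other hand, Lemma \ref{lem : holonomy} gives $h_{\gamma}=\phi_{\xi}$, with $\xi=\var_m(u_*[\Sigma])$. Thus $\xi\in\ker\phi$.
\end{proof}

\subsection{A Duistermaat--Heckman theorem}\label{sec : DH}

Let $\{\omega_x\}_{x\in B}$ be a family of symplectic forms on a closed, connected manifold $L$. The image $\Lambda$ of $I(L)$ in $H_2(L,\R)$ is a lattice in its linear span $\mathfrak{t}$. Define the \textbf{inert period map}
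\[c:B\longrightarrow\mathfrak{t}^*,\ \ \ \ c(x)(z)=A_z(x).\]
An affine subspace of $\mathfrak{t}^*$ is called \textbf{rational} if its direction is spanned by elements of the lattice dual to $\Lambda$.

\begin{theorem}\label{thm : DH}
If $M_{\omega}$ has a proper symplectic realization, then $c$ is a submersion onto an open subset of a rational affine subspace of $\mathfrak{t}^*$. In particular, if $B$ is compact, then $c$ is constant.
\end{theorem}
\begin{proof}
Let $\mu:S\to M_{\omega}$ be a proper realization, with second component $\mu_B:S\to B$. Since $\mu$ is open and closed, each connected component of $S$ maps onto $M_{\omega}$. So we may assume that $S$ is connected.

For $z\in\mathfrak{t}$, the function $A_z$ is a Casimir. Hence the vector fields $X_z=\act(\dd A_z)$ are tangent to the fibres of $\mu$ and commute. By Lemma \ref{lem : families}(a) and Theorem \ref{thm : obstruction}, the time-one flow of $X_z$ is the identity for $z\in\Lambda$. So these vector fields generate an action of the torus $\mathfrak{t}/\Lambda$ on $S$. Fix an invariant Riemannian metric. Let $\mathfrak{k}\subset\mathfrak{t}$ be the Lie algebra of the kernel of the action. This kernel is a closed subgroup, so $\mathfrak{k}$ is spanned by elements of $\Lambda$.

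We claim that, for every $x\in B$,
\[\mathfrak{k}=\{z\in\mathfrak{t}\ :\ \dd_xA_z=0\}.\]
If $z\in\mathfrak{k}$, then $X_z=0$, and so $\dd A_z=0$. Conversely, assume that $\dd_xA_z=0$, and let $s\in\mu_B^{-1}(x)$. In coordinates on $B$ around $x$,
\[X_z=\sum_i\mu_B^*(\partial_iA_z)\,\act(\dd x_i).\]
So $X_z$ vanishes at $s$. Its linearization at $s$ vanishes on $\ker\dd\mu_B$, and takes values in the span of the $\act(\dd x_i)$, which lies in $\ker\dd\mu_B$. Thus the linearization has square zero. It is also skew-symmetric, because $X_z$ is a Killing field, and so it is zero. A Killing field on a connected manifold is determined by its first jet at a point. Therefore $X_z=0$, which proves the claim.

The claim says that the image of $\dd_xc$ is the annihilator of $\mathfrak{k}$, for every $x$. Since $B$ is connected, the first statement follows. For the second, an affine space of positive dimension has no nonempty compact open subsets.
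\end{proof}

\subsection{Poisson manifolds without proper realizations}\label{sec : main}

The next result also excludes proper Poisson maps which are not submersions.

\begin{theorem}\label{thm : main}
For every $n\geq 5$, there is a compact, connected, real $n$-dimensional Poisson manifold $(M,\pi)$ with the following properties:
\begin{itemize}
\item[(a)] $\pi$ is regular and unimodular, and its leaves are compact.
\item[(b)] The monodromy groups are trivial, and the Weinstein groupoid is smooth and Hausdorff.
\item[(c)] Every proper Poisson map from a symplectic manifold to a saturated open subset of $M$ has image of measure zero.
\end{itemize}
In particular, $M$ has no proper symplectic realization, and neither has any saturated neighborhood of a leaf.
\end{theorem}
\begin{proof}
By Gompf's theorem \cite{Gompf}, every finitely presented group is the fundamental group of a closed, connected symplectic $4$-manifold. Let $(L,\omega_0)$ be such a manifold for the group $\Gamma$ of (\ref{eq : Gamma}), and let $z_i$ and $\beta_i$ be as in Lemma \ref{lem : Gamma}. On the base $B=\T^{n-4}=(\R/\Z)^{n-4}$, consider the family
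\begin{equation}\label{eq : family}
\omega_x=\omega_0+\varepsilon\big(\cos(2\pi x_1)\,\beta_1+\sin(2\pi x_1)\,\beta_2\big).
\end{equation}
These forms are symplectic for small $\varepsilon>0$. Put $M=M_{\omega}$. The spherical periods of $\omega_x$ do not depend on $x$, so (a) and (b) follow from Lemma \ref{lem : families}.

For (c), let $U\subset B$ be open, and let $\mu:S\to L\times U$ be a proper Poisson map whose image has positive measure. Its second component $\mu_B$ is proper, since $L$ is compact. By Sard's theorem, $\mu_B$ attains a regular value. So there is a nonempty, connected open set $U'\subset\mu_B(S)$ consisting of regular values.

Since $\mu$ is Poisson, the image of $\dd\mu$ contains $TL$ at every point. Hence $\mu$ is a submersion over $L\times U'$. Its image there is nonempty, open and closed, so $\mu$ restricts to a proper symplectic realization of $L\times U'$. By Theorem \ref{thm : DH}, the set $c(U')$ is open in an affine subspace. The same then holds for its linear image
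\[\{(A_{z_1}(x),A_{z_2}(x))\ :\ x\in U'\}\subset\R^2.\]
But by (\ref{eq : family}), this set is a connected subset of a circle with more than one point, a contradiction.
\end{proof}

For $n=5$, property (c) implies that every Poisson map from a closed, connected symplectic manifold to $M$ takes values in a single leaf. Note also that for $\varepsilon=0$ the product $M\times\T^{n-4}$ is a proper realization. So having one is not an open condition among integrable, unimodular Poisson structures with a fixed compact foliation.

\begin{example}[Fibrewise linear Poisson structures]\label{ex : linear}
Let $Q$ be a closed, connected manifold with fundamental group $\Gamma$, and set $\beta=\beta_1+\sqrt{2}\,\beta_2\in\Omega^2(Q)$. On $L=T^*Q$, consider the symplectic forms
\[\omega_x=\omega_{\mathrm{can}}+x\,\beta,\ \ \ \ x\in\R.\]
Up to sign conventions, $M_{\omega}$ is the dual of the Lie algebroid $TQ\oplus\R$ twisted by $\beta$, as in \cite{AM}. By Lemma \ref{lem : families}, it is unimodular and has a Hausdorff Weinstein groupoid. However, $\var_m(I(L))$ contains $\Z+\sqrt{2}\,\Z$, so by Theorem \ref{thm : obstruction} there is no proper realization.
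\end{example}

\subsection{Existence of proper realizations}\label{sec : existence}

We now show that Theorem \ref{thm : DH} is sharp. The realizations in the next proposition are classical; they are isotropic realizations in the sense of Dazord and Delzant \cite{DD}.

We will use the following observation. Let $S\to M_{\omega}$ be a surjective submersion, and let $\Omega$ be a closed form on $S$ which, for local coordinates $x_i$ on $B$, can be written as
\begin{equation}\label{eq : block}
\Omega=\omega_x+\sum_i\dd x_i\wedge\eta_i+\sum_j\kappa_j\wedge\kappa_j',
\end{equation}
where the forms $\dd x_i,\eta_i,\kappa_j,\kappa_j'$ complete a coframe of $L$ to a coframe of $S$. Then $\Omega$ is block diagonal with non-degenerate blocks. Inverting each block shows that $(S,\Omega)$ is a symplectic realization of $M_{\omega}$.

\begin{proposition}\label{pro : existence}
Let $L$ be closed. Then $M_{\omega}$ has a proper symplectic realization in each of the following cases:
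\begin{itemize}
\item[(a)] The map $x\mapsto[\omega_x]$ is a local diffeomorphism from $B$ to an affine subspace of $H^2(L,\R)$ whose direction is spanned by integral classes.
\item[(b)] The class $[\omega_x]$ is constant, and $B$ is a torus or an open interval.
\end{itemize}
\end{proposition}
\begin{proof}
Let $q=\dim B$. In case (a), there are a local diffeomorphism $(x_1,\ldots,x_q):B\to\R^q$, closed forms $e_i$ on $L$ with integral periods, and a closed form $\omega'$, such that
\[\omega_x=\omega'+\sum_ix_ie_i+\dd\lambda_x.\]
By Hodge theory, the $1$-forms $\lambda_x$ can be chosen to depend smoothly on $x$. We regard them as a $1$-form $\lambda$ on $L\times B$. Let $P\to L$ be a principal $\T^q$-bundle with a connection $\vartheta$ such that $\dd\vartheta_i=e_i$. On $S=P\times B$, the closed form
\[\Omega=\omega'+\dd\Big(\sum_ix_i\vartheta_i+\lambda\Big)=\omega_x+\sum_i\dd x_i\wedge(\vartheta_i+\partial_i\lambda)\]
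is of the type (\ref{eq : block}).

In case (b), write $\omega_x=\omega'+\dd\lambda_x$. The same conclusion holds for
\[S=L\times B\times\T^q,\ \ \ \ \Omega=\omega'+\dd\lambda+\sum_i\dd x_i\wedge\dd\theta_i.\qedhere\]
\end{proof}

If $I(L)=H_2(L,\Z)$, then $\mathfrak{t}^*=H^2(L,\R)$ and $c(x)=[\omega_x]$. So Theorem \ref{thm : DH} and Proposition \ref{pro : existence} together give:

\begin{corollary}\label{cor : criterion}
Let $L$ be a closed, connected manifold with $I(L)=H_2(L,\Z)$, for instance one with fundamental group $\Gamma$.
\begin{itemize}
\item[(a)] If $\dim B=1$, then $M_{\omega}$ has a proper realization if and only if $x\mapsto[\omega_x]$ is constant or is an immersion into a rational affine line.
\item[(b)] If $B$ is a torus, then $M_{\omega}$ has a proper realization if and only if $[\omega_x]$ is constant.
\item[(c)] If $x\mapsto[\omega_x]$ is an immersion, then $M_{\omega}$ has a proper realization if and only if the image is open in a rational affine subspace.
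\end{itemize}
\end{corollary}

The restriction to inert surfaces cannot be dropped from Theorems \ref{thm : obstruction} and \ref{thm : DH}.

\begin{example}[Irrational variation on a torus]\label{ex : tori}
Let $\omega_0$ be a symplectic form on $L=\T^4$, and put $\alpha=\dd\theta_1$ and $\delta=\dd\theta_2+\sqrt{2}\,\dd\theta_3$. For $x$ in a small interval $B$ around $0$, the forms $\omega_x=\omega_0-x\,\alpha\wedge\delta$ are symplectic. Their classes move along an irrational line, and $\var_m(H_2(L,\Z))$ is dense in $T^*_xB$.

Let $y$ and $p$ be coordinates on two copies of $\R/\Z$. Let $P\to L\times\T^1_y$ be a circle bundle with a connection $\vartheta$ such that $\dd\vartheta=\alpha\wedge\dd y$. On $S=P\times\T^1_p\times B$, set
\[\Omega=\omega_x+\dd x\wedge\vartheta+(\dd p+x\alpha)\wedge(\dd y+\delta).\]
This form is of the type (\ref{eq : block}), and
\[\dd\Omega=-\dd x\wedge\alpha\wedge\delta-\dd x\wedge\alpha\wedge\dd y+\dd x\wedge\alpha\wedge(\dd y+\delta)=0.\]
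So $M_{\omega}$ has a proper realization.
\end{example}

\subsection{The Dirac case}\label{sec : Dirac}

Let $D\subset TM\oplus T^*M$ be a Dirac structure whose presymplectic leaves have constant dimension. Along a leaf, the kernel of the anchor of $D$ is the conormal bundle, and the bracket vanishes on it. So the variation map is defined as in section \ref{sec : variation}, with $D$ in place of $T^*M$.

A \textbf{presymplectic realization} \cite{BCWZ} of $(M,D)$ is a manifold $S$ with a closed $2$-form $\Omega$ and a forward Dirac map $\mu:S\to M$ such that $\ker\Omega\cap\ker\dd\mu=0$.

\begin{dirac}
If $(M,D)$ has a presymplectic realization which is a proper surjective submersion, then $\var_m(I(\widehat{L}))$ is discrete for every $m\in M$.
\end{dirac}
\begin{proof}
For $v+\alpha\in D_{\mu(s)}$, there is a unique $Y\in T_sS$ with $\mu_*Y=v$ and $\iota_Y\Omega=\mu^*\alpha$. This defines an action of the Lie algebroid $D$ on $S$ \cite{BCWZ}. Since $\mu$ is a submersion, non-zero elements of $\nu^*_m$ act by vector fields without zeroes. These are the only properties of $\act$ used in section \ref{sec : obstruction}.
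\end{proof}

\subsection*{Appendix A: Alternating groups and diffeomorphisms}

The theorem of Mann and Su \cite{MS} states that, for a closed connected manifold $F$ and a prime $p$, the group $(\Z/p)^k$ cannot act effectively on $F$ once $k$ is large enough. The same holds if $F$ is closed with $d$ components. Indeed, the subgroup preserving every component has index at most $d!$, and it embeds in the product of its images in the diffeomorphism groups of the components.

We need a version for actions which are only defined modulo a central subgroup.

\begin{lemma}\label{lem : alternating}
Let $F$ be a closed manifold, let $H\subset\mathrm{Diff}(F)$ be a subgroup, and let $Z$ be a divisible central subgroup of $H$. Then $\Alt(n)$ does not embed in $H/Z$ for $n$ large.
\end{lemma}
\begin{proof}
Suppose that $\Alt(3k+2)\subset H/Z$, and let $g_1,\ldots,g_k$ be $3$-cycles with disjoint supports. Any lift of $g_i$ to $H$ has its cube in $Z$. Since $Z$ is central and divisible, we can choose lifts $h_i$ with $h_i^3=1$.

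Fix $i\neq j$. The commutator $w=[h_i,h_j]$ lies in $Z$, so it does not depend on the choice of lifts, and $w^r=[h_i^r,h_j]$ for all $r\in\Z$. In particular, $w^3=1$.

Let $s\in\Alt(3k+2)$ be the product of a transposition in the support of $g_i$ with the transposition of the two points outside all the supports. Conjugation by $s$ inverts $g_i$ and fixes $g_j$. Conjugating $w$ by a lift of $s$, we obtain $w=[h_i^{-1},h_j]=w^{-1}$. Hence $w=1$.

So the $h_i$ commute and have order three. The group they generate maps onto $\langle g_1,\ldots,g_k\rangle\simeq(\Z/3)^k$, and is therefore isomorphic to it. The Mann--Su theorem now bounds $k$.
\end{proof}

\subsection*{Appendix B: The holonomy formula}

Let $N\to X$ be a proper surjective submersion with an Ehresmann connection $v\mapsto\widetilde{v}$. Let $E$ be a finite-dimensional vector space, let $\xi\mapsto Y_{\xi}$ be a linear map from $E$ to vertical vector fields, and let $\sigma\in\Omega^2(X,E)$ be closed. Assume that the relations (\ref{eq : brackets}) hold, and denote by $\phi_{\xi}$ the time-one flow of $Y_{\xi}$.

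\begin{lemma}\label{lem : holonomy}
Let $\Delta\subset\R^2$ be a convex polygon, and let $u:\Delta\to X$ be smooth. Then parallel transport along the positively oriented boundary loop of $u$ equals $\phi_{\xi}$, where $\xi=\int_{\Delta}u^*\sigma$.
\end{lemma}
\begin{proof}
Pulling everything back by $u$, we may assume that $X=\Delta$. Write $\sigma=\dd\zeta$, with $\zeta\in\Omega^1(\Delta,E)$, and define a second connection by $v'=\widetilde{v}-Y_{\zeta(v)}$. By (\ref{eq : brackets}),
\[[v',w']=\widetilde{[v,w]}+Y_{\sigma(v,w)}-Y_{v(\zeta(w))}+Y_{w(\zeta(v))}=\widetilde{[v,w]}-Y_{\zeta([v,w])}=[v,w]'.\]
So the second connection is flat, and its transport along $\partial\Delta$ is the identity.

The maps $\phi_{\eta}$ preserve the first connection. Hence, if $s(t)$ is a horizontal lift of a path $\gamma$ for the first connection, then
\[\phi_{-\eta(t)}(s(t)),\ \ \ \ \textrm{with}\ \ \eta(t)=\int_{\gamma|_{[0,t]}}\zeta,\]
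is a horizontal lift for the second. Therefore the transport of the first connection along $\partial\Delta$ is $\phi_{\xi}$, with $\xi=\int_{\partial\Delta}\zeta=\int_{\Delta}\sigma$.
\end{proof}

\end{document}
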